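\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Arith}{Arith}
\DeclareMathOperator{\SArith}{SArith}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm}{\thistheoremname}
\newenvironment{namedthm}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm}}
  {\end{genericthm}}

\title{Arithmetical structures on bidents as ballot walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
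An arithmetical structure on a connected graph labels the vertices by positive integers, with greatest common divisor $1$, so that each label divides the sum of the neighboring labels. Archer, Bishop, Diaz-Lopez, Garc\'ia Puente, Glass, and Louwsma proved that the number of such structures on the bident with $n$ vertices lies between constant multiples of the $n$-th Catalan number. We give a short proof of their theorem, with better constants. Applying a continued fraction length to the ratios of consecutive labels turns a structure directly into a ballot walk, so that no smoothing, subdivision, or computer algebra is needed. The same function gives short proofs of their cubic bounds for smooth structures and of their classification of the critical groups.
\end{abstract}

\section{Introduction}

Arithmetical structures come from Lorenzini's work~\cite{L} on degenerations of curves. If $G$ is a finite connected graph with adjacency matrix $A$, an \emph{arithmetical structure} on $G$ consists of vectors $\vd$ and $\vr$ of positive integers such that $\vr$ is primitive and $(\diag(\vd)-A)\vr=\mathbf{0}$. Its \emph{critical group} is the torsion subgroup of the cokernel of $\diag(\vd)-A$. We write $\Arith(G)$ for the set of these structures, which is always finite~\cite{L}. On paths they are counted by the Catalan numbers $C(n)=\frac{1}{n+1}\binom{2n}{n}$; see~\cite{B,CV}.

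For $n\geq3$, the \emph{bident} $D_n$ is formed from a path $v_0,v_1,\dotsc,v_\ell$, where $\ell=n-3$, by attaching two leaves $v_x$ and $v_y$ to $v_0$. A structure on $D_n$ is \emph{smooth} if no entry of $\vd$ other than possibly $d_0$ equals $1$, and $\SArith(D_n)$ is the set of smooth structures. The main enumerative theorem of Archer et al.~\cite[Theorem 4.9]{A} states that, for $n\geq4$,
\begin{equation}\label{eq:original}
2C(n-2)+C(n-3)\leq\abs{\Arith(D_n)}<2C(n-2)+702\,C(n-3).
\end{equation}
Their proof reduces each structure to a unique smooth one by deleting vertices, puts the inverse sequences of subdivisions into a normal form, and counts the normal forms. It then bounds $\abs{\SArith(D_n)}$ on both sides by cubics and evaluates the resulting binomial sums by computer algebra. The smoothing method goes back to~\cite{B}. It is also used for paths with a doubled edge~\cite{GW} and for coconut trees~\cite{D}. We know of no other proof of~\eqref{eq:original}.

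In Section~\ref{sec:heights}, we replace this method by a single bijection. Each nonnegative rational number has a \emph{height}, essentially the length of a negative continued fraction. The heights of the ratios $r_i/r_{i-1}$ form a walk that drops by at most $1$ at each step, and this walk, together with $d_x$ and $d_y$, determines the structure. In Section~\ref{sec:bounds}, a termwise estimate then gives the following strengthening of~\eqref{eq:original}.

\begin{namedthm}{Theorem~\ref{thm:main}}
For every $n\geq4$,
\[
2C(n-2)+10\,C(n-3)\leq\abs{\Arith(D_n)}<2C(n-2)+600\,C(n-3).
\]
\end{namedthm}

The proof is complete at the end of Section~\ref{sec:total}, and its only outside ingredient is the classical ballot theorem. The rest of the paper is not needed for it, but recovers the other principal results of~\cite{A}. Section~\ref{sec:smooth} gives the cubic bounds on $\abs{\SArith(D_n)}$. Section~\ref{sec:critical} determines the critical groups and corrects one exceptional value.

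Several ingredients are due to Archer et al. Their function $F$ is the height in other notation, since $F(u,w)=1+h(w/u)$. Lemma~\ref{lem:height}$(a)$ and equation~\eqref{eq:H} correspond to \cite[Lemma 3.2 and Theorem 3.3]{A}, and the two cases in Lemma~\ref{lem:cubic} are those of \cite[Proposition 4.2]{A}. We reprove all that we use. The new step is to follow the height along an \emph{arbitrary} structure, whereas \cite{A} uses it to find the length of a smooth one. All numbered references to~\cite{A} are to the arXiv version of March 2019.

\section{Heights and walks}\label{sec:heights}

\subsection{Definition and basic properties}

Write $\{z\}=z-\floor{z}$, and let $\varphi(z)=\{-1/z\}$ for rational $z>0$. If $z=p/q$, then $\varphi(z)=p'/p$ with $0\leq p'<p$, so iterating $\varphi$ leads to $0$ in at most $p$ steps. The \emph{height} $h(z)$ is the number of steps taken. Thus
\[
h(0)=0,\qquad h(z)=1+h(\varphi(z)),\qquad 1\leq h(p/q)\leq p\quad\text{for integers }p,q\geq1.
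\]
For $0<z<1$, this is the length of the Hirzebruch--Jung continued fraction of $1/z$.

\begin{lemma}\label{lem:height}
Let $y>0$ and $z\geq0$ be rational.
\begin{enumerate}
\item[$(a)$] We have $h\bigl(\frac{z}{z+1}\bigr)=h(z)$ and $h(z+1)=h(z)+1$. Hence $h(z)=\floor{z}+h(\{z\})\geq z$.
\item[$(b)$] If $1/y+z$ is an integer, then $h(z)=h(y)-1+\floor{z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity is trivial for $z=0$, and for $z>0$ it follows from $\varphi\bigl(\frac{z}{z+1}\bigr)=\{-1-1/z\}=\varphi(z)$. The second follows from the first because $\varphi(z+1)=\frac{z}{z+1}$. In $(b)$ we have $\{z\}=\varphi(y)$, so $h(\{z\})=h(y)-1$.
\end{proof}

For positive integers $a$ and $b$, define the symmetric function $H(a,b)=h\bigl(\frac{ab}{a+b}\bigr)$. Since $\frac{b^2}{a+b}+\frac{ab}{a+b}=b$, part $(b)$ gives
\begin{equation}\label{eq:H}
H(a,b)=h\Bigl(\frac{a+b}{b^2}\Bigr)-1+\floor*{\frac{ab}{a+b}}.
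\end{equation}
In particular, $H(a,1)=a$.

\subsection{Walks and counting}

For $N,k\geq1$, an \emph{$(N,k)$-walk} is a sequence of integers $k=k_0,k_1,\dotsc,k_N=0$ such that $k_i>0$ and $k_{i+1}\geq k_i-1$ for all $i<N$. These are the familiar \L ukasiewicz paths. Let $T(N,k)$ be their number, which is zero if $k>N$. Replacing each step by $k_{i+1}-k_i+1$ unit steps up followed by one unit step down identifies the walks with the $\pm1$ paths from $k$ that first reach $0$ at time $2N-k$. The ballot theorem \cite[Chapter III]{F} says that there are $\frac{k}{2N-k}\binom{2N-k}{N}$ such paths. Therefore
\begin{equation}\label{eq:T}
T(N,k)=\frac{k}{N}\binom{2N-k-1}{N-1}\qquad(1\leq k\leq N).
\end{equation}
Placing a $1$ in front of each walk shows that $\sum_{k\geq1}T(N,k)=T(N+1,1)=C(N)$.

\begin{proposition}\label{prop:bijection}
Let $n\geq3$, $N=n-2$, and $a,b\geq1$. The arithmetical structures on $D_n$ with $d_x=a$ and $d_y=b$ are in bijection with the $(N,H(a,b))$-walks. A structure has $d_1,\dotsc,d_\ell\geq2$ exactly when its walk is $N,N-1,\dotsc,0$.
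\end{proposition}

\begin{proof}
Given a structure, put $r_{-1}=r_x+r_y$ and $r_N=0$, and let $s_i=r_i/r_{i-1}$ for $0\leq i\leq N$. The equations $ar_x=br_y=r_0$ at the two leaves and the equations $d_ir_i=r_{i-1}+r_{i+1}$ along the path give
\begin{equation}\label{eq:ratios}
s_0=\frac{ab}{a+b},\qquad s_N=0,\qquad s_i>0\ \text{ and }\ d_i=\frac{1}{s_i}+s_{i+1}\in\ZZ\quad(0\leq i<N).
\end{equation}
Conversely, a rational sequence $s_0,\dotsc,s_N$ satisfying~\eqref{eq:ratios} determines positive integers $d_i$ and determines $\vr$ up to scale, so it comes from exactly one structure.

Let $k_i=h(s_i)$. Once $s_i>0$ is known, the integrality condition says precisely that $s_{i+1}=\varphi(s_i)+j$ for some integer $j\geq0$. By Lemma~\ref{lem:height}$(b)$, we then have $k_{i+1}=k_i-1+j$. So each integer $k_{i+1}\geq k_i-1$ arises from exactly one choice of $s_{i+1}$, and $s_{i+1}=0$ if and only if $k_{i+1}=0$. Hence $(s_i)\mapsto(k_i)$ is the required bijection.

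The walk is $N,N-1,\dotsc,0$ exactly when $j=0$ at every step, that is, when $s_1,\dotsc,s_N<1$. In that case $d_i\geq1/s_i>1$ for $1\leq i\leq\ell$. Conversely, $d_i\geq2$ and $s_{i+1}<1$ imply $s_i<1$, so we can induct downward from $s_N=0$.
\end{proof}

For example, the structure $\vr=(r_x,r_y,r_0,r_1,r_2)=(1,3,6,8,2)$ on $D_5$ has ratios $\frac32,\frac43,\frac14,0$ and walk $2,2,1,0$.

Let $\sigma_k$ be the number of ordered pairs of integers $a,b\geq2$ with $H(a,b)=k$. The last assertion of the proposition shows that $\sigma_k=\abs{\SArith(D_{k+2})}$. The following formula is therefore \cite[Theorem 2.12]{A}.

\begin{theorem}\label{thm:formula}
For $n\geq3$ and $N=n-2$,
\[
\abs{\Arith(D_n)}=2C(N)+\sum_{k=2}^{N}\sigma_k\,T(N,k).
\]
\end{theorem}

\begin{proof}
We sum $T(N,H(a,b))$ over all $a,b\geq1$. Since $H(a,1)=a$, the pairs with $b=1$ contribute $C(N)$, and so do those with $a=1$. This counts the term $T(N,1)$ of the pair $(1,1)$ twice. The extra copy accounts for $(2,2)$, which has $H(2,2)=1$. Every other pair with $a,b\geq2$ has $H(a,b)\geq\frac{ab}{a+b}>1$.
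\end{proof}

\section{Bounds}\label{sec:bounds}

\subsection{Bounds on the total number of structures}\label{sec:total}

Let $\eta_k=1+\frac12+\dotsb+\frac1k$.

\begin{lemma}\label{lem:cubic}
For $k\geq2$, we have $\displaystyle\sigma_k\leq2\sum_{b=2}^kb^2+k^2(2\eta_k-1)\leq2k^3$.
\end{lemma}

\begin{proof}
Replacing $a$ by $a+b^2$ in~\eqref{eq:H} raises the first term by $1$ and does not lower the last. For fixed $b$, each residue class modulo $b^2$ thus contains at most one $a$ with $H(a,b)=k$. So at most $2\sum_{b=2}^kb^2$ of the pairs counted by $\sigma_k$ have $\min\{a,b\}\leq k$.

For the other pairs, $i=a-k$ and $j=b-k$ are positive, and the inequality $\frac{ab}{a+b}\leq H(a,b)=k$ reads $ij\leq k^2$. Every solution has $i\leq k$ or $j\leq k$, and $k^2$ solutions have both. Their number is therefore $2\sum_{i=1}^k\floor{k^2/i}-k^2\leq k^2(2\eta_k-1)$.

Each of the two contributions is at most $k^3$. The first equals $k^3$ when $k=2$, and $2b^2\leq b^3-(b-1)^3$ for $b\geq3$. For the second, use $\eta_k\leq1+\frac{k-1}{2}$.
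\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq4$,
\[
2C(n-2)+10\,C(n-3)\leq\abs{\Arith(D_n)}<2C(n-2)+600\,C(n-3).
\]
\end{theorem}

\begin{proof}
Let $N=n-2$. By Theorem~\ref{thm:formula} and equation~\eqref{eq:T},
\begin{equation}\label{eq:ratio}
\frac{\abs{\Arith(D_n)}-2C(N)}{C(N-1)}=\sum_{k=2}^N k\,\sigma_k\prod_{j=0}^{k-2}\frac{N-1-j}{2N-2-j}.
\end{equation}
Every factor in the product is at most $\frac12$. By Lemma~\ref{lem:cubic} and the standard sum $\sum_{k\geq1}k^4/2^k=150$, the right side is less than $\sum_{k\geq1}2k^4\,2^{1-k}=600$.

The term with $k=2$ equals $\sigma_2$. The pairs $(2,3)$, $(2,4)$, $(2,6)$, $(3,6)$, their reverses, $(3,3)$, and $(4,4)$ all have $\frac{ab}{a+b}=1+\frac1q$ for a positive integer $q$. Since $h(1+\frac1q)=2$, we get $\sigma_2\geq10$.
\end{proof}

Each factor in~\eqref{eq:ratio} is nondecreasing in $N$ and tends to $\frac12$. Hence the left side increases to $\kappa=\sum_{k\geq2}k\,2^{1-k}\sigma_k$, which is the best constant for the upper bound, and $\abs{\Arith(D_n)}\sim(8+\kappa)\,C(n-3)$. The values in \cite[Table 1]{A} give $\kappa\approx148.7$. Glass and Wagner~\cite{GW} use the same limit of ballot numbers for paths with a doubled edge.

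\subsection{Bounds on the number of smooth structures}\label{sec:smooth}

For a cubic lower bound on $\sigma_k$, we follow \cite[Section 4.2]{A} in pairing each fraction $\epsilon/b^2$ with its complement. The next lemma replaces the analysis of Euclidean quotients carried out there.

\begin{lemma}\label{lem:product}
For positive integers $p$ and $q$, we have $h(p/q)\,h(q/p)\leq p+q$.
\end{lemma}

\begin{proof}
We induct on $p+q$. The case $p=q$ is clear, so suppose that $p>q$. Lemma~\ref{lem:height}$(a)$ gives $h\bigl(\frac pq\bigr)=1+h\bigl(\frac{p-q}{q}\bigr)$ and $h\bigl(\frac qp\bigr)=h\bigl(\frac{q}{p-q}\bigr)\leq q$. By induction, the product is at most $q+p$.
\end{proof}

\begin{theorem}\label{thm:smooth}
For $n\geq4$ and $k=n-2$,
\[
\frac{k(k+1)(k+2)}{24}-1\leq\abs{\SArith(D_n)}\leq\frac23k^3+2k^2+\frac73k-2+2k^2\log(k-1).
\]
\end{theorem}

\begin{proof}
The upper bound is the first inequality of Lemma~\ref{lem:cubic}, combined with $\eta_k\leq1+\log(k-1)+\frac1k$.

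For the lower bound, let $M=\floor{(k+1)/2}$ and $2\leq b\leq M$. If $0<\epsilon<b^2$, then
\[
h\Bigl(\frac{\epsilon}{b^2}\Bigr)\,h\Bigl(\frac{b^2-\epsilon}{b^2}\Bigr)=h\Bigl(\frac{\epsilon}{b^2-\epsilon}\Bigr)\,h\Bigl(\frac{b^2-\epsilon}{\epsilon}\Bigr)\leq b^2.
\]
So at least $(b^2+1)/2$ integers $\epsilon$ with $0\leq\epsilon<b^2$ satisfy $h(\epsilon/b^2)\leq b$. For each of them, set $t=k-b+2-h(\epsilon/b^2)\geq1$ and $a=tb^2+\epsilon-b$. Since $a+b\geq b^2$, we have $\floor{\frac{ab}{a+b}}=b-1$, and~\eqref{eq:H} gives $H(a,b)=k$. Also $a\geq b^2-b\geq b$, and $a=b$ would force $a=b=2$ and $k=1$. Counting both $(a,b)$ and $(b,a)$ yields $\sigma_k\geq\sum_{b=2}^Mb^2=\frac16M(M+1)(2M+1)-1$. Now use $M\geq k/2$.
\end{proof}

In terms of $k$, the bounds of \cite[Theorem 4.1]{A} are $\frac{1}{24}(k^3+3k^2-k-51)$ and $\frac23k^3+2k^2+\frac{16}{3}k+2+2(k+1)^2\log(k-1)$. Theorem~\ref{thm:smooth} implies both.

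\section{Critical groups}\label{sec:critical}

\subsection{Basic properties}

The critical group can be read off from the two leaves.

\begin{proposition}\label{prop:group}
Suppose that a structure on $D_n$ has $d_x=a$ and $d_y=b$, and write $\frac{ab}{a+b}=\frac uw$ in lowest terms. Then its critical group is cyclic of order $\gcd(a,b,u)$.
\end{proposition}

\begin{proof}
The cokernel has generators $e_x,e_y,e_0,\dotsc,e_\ell$ and one relation for each vertex. Put $e_{-1}=e_x+e_y$ and $e_{\ell+1}=0$. The relations along the path are $e_{i-1}=d_ie_i-e_{i+1}$, which is the recurrence satisfied by the $r_i$. They are thus equivalent to $e_i=(r_i/r_\ell)e_\ell$ for $-1\leq i\leq\ell$. By the same recurrence, the numbers $r_i/r_\ell$ are integers and consecutive ones are coprime. As $r_0/r_{-1}=u/w$, we obtain $e_0=ue_\ell$ and $e_y=we_\ell-e_x$. This leaves the generators $e_x$ and $e_\ell$, subject to the two leaf relations, whose matrix is
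\[
\begin{pmatrix}a&-u\\-b&bw-u\end{pmatrix}.
\]
The determinant is $0$ and the entries have greatest common divisor $\gcd(a,b,u)$, so the Smith normal form is $\diag(\gcd(a,b,u),0)$.
\end{proof}

By Proposition~\ref{prop:bijection}, the pair $(d_x,d_y)=(a,b)$ occurs on $D_n$ exactly when $n\geq H(a,b)+2$. In particular, the trivial group occurs for all $n\geq3$. It remains to minimize $H$ over the pairs that give each order $m\geq2$.

\subsection{The smallest bident with a given critical group}

Call an integer $c\geq2$ \emph{admissible} if it is coprime to $m$, and for such $c$ put
\[
\nu(m,c)=m-\floor{m/c}+h(c/m).
\]
This is the number called $N(m,c)$ in \cite[Section 5.3]{A}, where the extremal structures below were found. Note that $2\leq h(c/m)\leq c$, because $c\nmid m$.

\begin{lemma}\label{lem:min}
For $m\geq2$, the group $\ZZ/m\ZZ$ is the critical group of a structure on $D_n$ if and only if $n\geq\nu(m,c)$ for some admissible $c$.
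\end{lemma}

\begin{proof}
A pair $a\geq b$ giving order $m$ consists of multiples of $m$. Suppose first that $b=m$, and write $a=m(c-1)$ with $c\geq2$. Then $\frac{ab}{a+b}=m-\frac mc$ has reduced numerator $m(c-1)/\gcd(m,c)$, which is divisible by $m$ exactly when $c$ is admissible. In that case Lemma~\ref{lem:height}$(b)$, with $y=c/m$, gives $H(a,b)+2=\nu(m,c)$. If instead $b\geq2m$, then $H(a,b)+2\geq\frac b2+2\geq m+2=\nu(m,m+1)$, so these pairs give no smaller value.
\end{proof}

\begin{theorem}\label{thm:critical}
Let $m\geq2$, and let $p$ be the least prime not dividing $m$. Then $\ZZ/m\ZZ$ is the critical group of a structure on $D_n$ if and only if $n\geq n_m$, where $n_6=8$, $n_{210}=201$, and $n_m=\nu(m,p)$ for all other $m$.
\end{theorem}

\begin{proof}
Let $p'$ be the next prime after $p$. Bertrand's postulate says that $p'<2p$, so every admissible $c\neq p$ is at least $p'$. Since
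\begin{equation}\label{eq:nu}
\nu(m,c)\geq m+2-\floor{m/c},
\end{equation}
the choice $c=p$ is optimal whenever
\begin{equation}\label{eq:test}
\Delta\coloneqq\floor{m/p}-\floor{m/p'}\geq h(p/m)-2.
\end{equation}
As $h(p/m)\leq p$, it suffices that $m/p-m/p'\geq p-2$. This is automatic for $p=2$. For $p\geq13$, the product of the primes below $p$ exceeds $p^3$. Indeed, $2310>13^3$, and passing from $p$ to $p'$ multiplies the product by $p$ and the cube by less than $8$. Hence $m/p-m/p'\geq\frac{m}{p(p+1)}>p-2$ in this case. For $p=3,5,7,11$, the sufficient condition holds once $m\geq8,53,97,644$, respectively. The remaining values of $m$ are these:
\begin{center}
\small
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{|c||cc|ccccccc|ccc|ccc|}
\hline
$p$&\multicolumn{2}{c|}{3}&\multicolumn{7}{c|}{5}&\multicolumn{3}{c|}{7}&\multicolumn{3}{c|}{11}\\
\hline
$m$&2&4&6&12&18&24&36&42&48&30&60&90&210&420&630\\
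$\Delta$&0&1&1&1&1&1&2&2&3&2&3&4&3&6&9\\
$h(p/m)-2$&0&1&3&1&1&0&3&1&1&2&2&0&9&4&3\\
\hline
\end{tabular}
\end{center}
Thus~\eqref{eq:test} fails only for $m=6,36,210$. We settle these by direct evaluation, using~\eqref{eq:nu} for the larger values of $c$.
\begin{itemize}
\item For $m=6$, the values at $c=5,7$ are $10,8$, and $\nu\geq8$ for $c>7$.
\item For $m=36$, the values at $c=5,7$ are $34,38$, and $\nu\geq35$ for $c\geq11$.
\item For $m=210$, the values at $c=11,13,17$ are $202,201,205$, and $\nu\geq201$ for $c\geq19$.\qedhere
\end{itemize}
\end{proof}

This is \cite[Theorem 5.12]{A}, except that the value $n_{210}=200$ is stated there. The discrepancy is an arithmetic slip: the formula of~\cite{A} also gives $N(210,13)=210-16+F(13,11)=201$, since the sequence defining $F(13,11)$ is $13,11,9,7,5,3,1$.

\end{document}
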